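# Sharp dimension thresholds for the oracle property of Bayesian GMM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Jiang proved that the Bayesian GMM quasi-posterior selects the true model and is asymptotically the efficient Gaussian law on it. With $p$ parameters and $m\asymp p$ moments, they require $p^4\log^2n/n\to0$ for smooth moments and $p^5\log^2n/n\to0$ for quantile regression. We prove a quantitative oracle theorem that, for sub-Gaussian designs, replaces these conditions by $m^2/n\to0$ and $p^2s/n\to0$, where $s$ is the true model size. It also removes a factor $\sqrt p$ from the minimum signal size. Matching lower bounds show that the growth conditions, the total variation rates and the order of the signal size are all optimal.

## 1. Introduction

Let $D_1,\dots,D_n$ be i.i.d. copies of $D$. Let $g(D,\theta)\in\mathbb R^m$, $\theta\in\Theta\subset\mathbb R^p$, be jointly measurable, with $\mu(\theta)=Eg(D,\theta)$ and $\mu(\theta_0)=0$. The support $S_0$ of $\theta_0$ has size $s\ge1$. Given a prior $\pi$ and a positive definite, possibly random, matrix $V_n$, the Bayesian GMM (BGMM) quasi-posterior [1, 2] is
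$$\Pi(d\theta)\propto\exp\{-\tfrac n2\,\bar g(\theta)^\top V_n^{-1}\bar g(\theta)\}\,\pi(d\theta),\qquad \bar g(\theta)=\frac1n\sum_i g(D_i,\theta).$$

Put $V=\operatorname{Var}g(D,\theta_0)$ and $G=\nabla\mu(\theta_0)$, and let $G_S$ denote the columns of $G$ indexed by $S$. The *oracle law* $N$ is given by $\theta_{S_0^c}=0$ and
$$\theta_{S_0}\sim\mathcal N\big(\theta_{0,S_0}-\Sigma G_{S_0}^\top V^{-1}\bar g(\theta_0),\ \Sigma/n\big),\qquad \Sigma=(G_{S_0}^\top V^{-1}G_{S_0})^{-1}.$$
The *oracle property* says that $\|\Pi-N\|_{TV}\to0$ in probability.

**Previous results.** Li and Jiang [3, Theorem 1] prove the oracle property when $m\asymp p$ and
$$\frac{p^4\log^2n}{n}\to0,\qquad \frac{p^{2+\alpha}\log n}{n^\alpha}\to0,\qquad \min_{j\in S_0}|\theta_{0j}|\gg\sqrt{\frac{p\log n}{n}}.$$
Here $\alpha$ is the $L^2$ Hölder index of $g$: it is $1$ for smooth moments and $1/2$ for quantile regression. The growth conditions come from Belloni and Chernozhukov [4], who treat a single model. To my knowledge they remain the best available for this theorem.

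Later work on quasi-posteriors addresses other questions:

- general oracle properties [5];
- contraction for a modified criterion in linear instrumental-variable models [6];
- penalized empirical likelihood with fixed $p$ [7];
- priors on misspecification [8].

More is known for likelihoods. Katsevich [9] proves Bernstein–von Mises theorems under $p^2/n\to0$. Sparse oracle theorems allowing $p\gg n$ hold in linear [10] and generalized linear models [11]. These results use smooth concave log-likelihoods, whereas the GMM criterion can be nonconvex and discontinuous.

**What is new.** For the same procedure, with sub-Gaussian designs, we obtain:

| | Li and Jiang | This paper |
|---|---|---|
| Smooth moments | $p^4\log^2n/n\to0$ | $m^2/n\to0$ |
| Quantile regression | $p^5\log^2n/n\to0$ | $p^2s/n\to0$ |
| Minimum signal | $\gg\sqrt{p\log n/n}$ | $\ge b_0\sqrt{\log n/n}$ |
| Total variation error | $o_P(1)$ | explicit rate |

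Theorem 3 shows that each entry in the last column is optimal. Taking $s=p$ also improves the single-model growth conditions of [4].

The proofs in [3, 4] make the remainder of a quadratic expansion uniformly small. We split it instead into a Lipschitz part and a rough part. For the first we use its Lipschitz constant rather than its size, in the spirit of [9, 12]. For the second we prove an exponential leave-one-out inequality. Leaving out one observation is the idea of the cavity method [13], used for likelihood posteriors in [14].

## 2. Results

All objects may depend on $n$, and $\|\cdot\|$ is the Euclidean or operator norm. Define
$$d=\max(m,\log n),\qquad \Delta(D,\theta)=g(D,\theta)-g(D,\theta_0)-\mu(\theta),\qquad T(\theta)=E[\Delta(D,\theta)g(D,\theta_0)^\top].$$
Write $Y\in\mathcal B(v,b)$ if $E|Y|^k\le k!\,v^2b^{k-2}$ for all integers $k\ge2$.

Fix $\alpha\in(0,1]$ and $0<c_0<C_0$. Let $K\ge1$ and $\varepsilon>0$ be sequences with
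$$\frac{K^2d^2}{n}+d\Big(\frac{K^2s}{n}\Big)^\alpha\le\varepsilon^2\to0.\tag{1}$$
"Locally" means uniformly on $\|\theta-\theta_0\|\le M\sqrt{d/n}$, for each fixed $M$ and all large $n$. These balls are assumed to lie in $\Theta$. Put $r=\|\theta-\theta_0\|$.

**(A1)** The eigenvalues of $V$ and $G^\top G$ lie in $[c_0,C_0]$, and $\|\mu(\theta)\|\ge c_0r$ on $\Theta$.

**(A2)** For all unit vectors $\eta$ and all $\theta\in\Theta$,
$$\eta^\top g(D,\theta_0)\in\mathcal B(C_0,K),\qquad \eta^\top\Delta(D,\theta)\in\mathcal B\big(C_0(Kr)^\alpha,\,K(1+r)\big).$$

**(A3)** Locally, $\mu$ is differentiable, $\|\nabla\mu(\theta)-G\|\le Kr$, and
$$\|T(\theta)-T(\theta')\|\le K\|\theta-\theta'\|+O(\varepsilon/d).$$

**(A4)** $\|V_n-V\|=O_P(\varepsilon/\sqrt d)$.

**(A5)** The part of $\pi$ on vectors with support $S$ has a Lebesgue density $w_S$ on $\mathbb R^S$, and $w_0:=w_{S_0}(\theta_0)\ge n^{-C_0d}$. Locally, $\log(w_{S_0}/w_0)=O(\varepsilon)$. For some $\omega=\omega_n>0$, uniformly in $S$, the ratio
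$$w_S(\theta)\big/\big(w_0\,\omega^{|S\setminus S_0|}\,n^{C_0|S_0\setminus S|}\big)$$
is $O(1)$ locally and at most $e^{C_0d}$ everywhere.

**Theorem 1.** *There are constants $a_0,b_0$, depending only on $c_0,C_0,\alpha$, with the following property. Assume (1), (A1)–(A5),*
$$\min_{j\in S_0}|\theta_{0j}|\ge b_0\sqrt{\log n/n},\tag{2}$$
*and*
$$\lambda:=\omega\,p^{1+a_0\varepsilon^2}\sqrt{\log(ep)/n}\to0.\tag{3}$$
*Then*
$$\Pi(\operatorname{supp}\theta\ne S_0)=O_P(\lambda+n^{-1}),\qquad \|\Pi-N\|_{TV}=O_P(\varepsilon+\lambda).$$

For bounded $K$, condition (1) can be met exactly when $m^2/n\to0$ and $m(s/n)^\alpha\to0$.

Li and Jiang define $N$ using $V_n$ in place of $V$. On the $\sqrt n$ scale this changes the mean, and the precision matrix in Frobenius norm, by $O_P(\varepsilon)$. By Pinsker's inequality, Theorem 1 holds for their version too.

**Priors.** Call $\pi$ *standard* if it is the normalized restriction to $\Theta$ of the following product prior. Each coordinate is nonzero with probability $\nu\in[n^{-C},1/2]$, and then has a fixed bounded density. The logarithm of this density is Lipschitz on a fixed bounded interval that contains every $\theta_{0j}$ with a fixed margin.

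The log-density on at most $s$ coordinates varies locally by $O(\sqrt{sd/n})=O(\varepsilon)$, so a standard prior satisfies (A5) with $\omega=C\nu$. If $\nu\le p^{-\delta}$ for a fixed $\delta>0$, then $\lambda=O(\varepsilon)$ and (3) is automatic.

**Comparison of hypotheses.** We drop the entropy condition of [3], the compactness of $\Theta$, and the requirement $m\asymp p$. The prior conditions are formulated differently, and we add three hypotheses:

- a tail bound on $g(D,\theta_0)$, some form of which is necessary (see the end of Section 6);
- a rate for $V_n$, which the usual estimators satisfy;
- the condition on $T$. Under the $L^2$ modulus $O(r^\alpha)$ of [4], this holds automatically when $\varepsilon^2\ge d^{2+\alpha}/n^\alpha$, so it costs nothing in their range.

The worst-case envelope and Hessian bounds in [3, 4] correspond to $K\asymp\sqrt p$. Even then, (1) asks only for $p^3/n\to0$ and $p(ps/n)^\alpha\to0$, which is weaker than their growth condition.

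The next result covers the three types of example in [3]. A vector is *sub-Gaussian* (*sub-exponential*) if its unit linear forms have uniformly bounded $\psi_2$ ($\psi_1$) norms.

**Proposition 2.** *Let $\Theta$ contain a ball of fixed radius about $\theta_0$. In each case below, (A1)–(A4) hold with bounded $K$ and any $\varepsilon$ satisfying (1).*

**(i) Quantile regression, $\alpha=1/2$.** *Here $g=X(1\{Y\le X^\top\theta\}-\tau)$ with $\tau$ fixed, and $\Theta$ is uniformly bounded. The vector $X$ is sub-Gaussian with $EXX^\top\succeq cI$. Given $X$, the error $Y-X^\top\theta_0$ has $\tau$-quantile zero and a density that is uniformly bounded, uniformly Lipschitz, and at least $c$ at zero. The weight is $V_n=\tau(1-\tau)n^{-1}\sum_iX_iX_i^\top$.*

**(ii) Instrumental variables and clustered estimating equations, $\alpha=1$.** *Here $g=\sum_lW_l\{\varphi(X_l^\top\theta)-Y_l\}$ has a bounded number of terms and satisfies (A1), with $\varphi'$ and $\varphi''$ bounded. The vectors $W_l\in\mathbb R^m$, $X_l\in\mathbb R^p$ and the residuals at $\theta_0$ are sub-Gaussian. The weight is $V_n=n^{-1}\sum_ig(D_i,\tilde\theta)g(D_i,\tilde\theta)^\top$, where $\|\tilde\theta-\theta_0\|=O_P(\sqrt{d/n})$.*

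**(iii) Partial correlations, $\alpha=1$.** *Here $\theta$ is the upper triangle of a matrix $\Psi$ with spectrum in a fixed interval $[c,C]\subset(0,\infty)$, and $g_{jk}=Y_jY_k-(\Psi^{-1})_{jk}$. The vector $g(D,\theta_0)$ is sub-exponential, $V\succeq cI$, and $V_n$ is the centered sample covariance of $g$.*

*In (i), if $X$ has bounded coordinates instead of being sub-Gaussian, as in [3], and (A1) holds, then one may take $K=O(\sqrt p)$. The growth condition becomes $p^3s/n\to0$.*

Write $Y_n\asymp_Pr_n$ if both $Y_n/r_n$ and $r_n/Y_n$ are $O_P(1)$.

**Theorem 3 (sharpness).** *Let $m=p$, $\log n\le p=o(n)$, $s\le p/2$ and $V_n=V$. In (a) and (b), let $\Theta$ be the unit ball, let $\|\theta_0\|\le1/2$, assume (2), and use the standard prior with $\nu=1/p$ and uniform density on $[-1,1]$.*

**(a) Median regression.** *Let $X\sim\mathcal N(0,I_p)$ and $e\sim\mathcal N(0,1)$ be independent. Let $Y=X^\top\theta_0+e$ and $g=X\operatorname{sgn}(X^\top\theta-Y)$. Then*
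$$\|\Pi-N\|_{TV}\asymp_P\min\{1,(p^2s/n)^{1/4}\}.$$

**(b) Linear instrumental variables.** *Let $W\sim\mathcal N(0,I_p)$ and $e\sim\mathcal N(0,1)$ be independent, and let $\iota$ be the first basis vector. Let $X=W+e\iota$, $Y=X^\top\theta_0+e$, $g=W(X^\top\theta-Y)$ and $S_0=\{1\}$. Then*
$$\|\Pi-N\|_{TV}\asymp_P\min\{1,p/\sqrt n\}.$$

**(c) Uniform prior on models.** *Let $D\sim\mathcal N(\theta_0,I_p)$, $g=\theta-D$, $\Theta=\mathbb R^p$ and $\max_j|\theta_{0j}|\le1$. Use the standard prior with $\nu=1/2$ and standard normal density. Under (2), $\Pi(\operatorname{supp}\theta=S_0)\to1$ in probability if and only if $p^2\log p/n\to0$. If instead $n\theta_{0j}^2\le\frac12\log n$ for some $j\in S_0$, this posterior probability tends to zero.*

Part (b) is the posterior counterpart of the many-moment bias of GMM [15, 16]. Part (a) has a different cause, namely the roughness contributed by moments of irrelevant covariates.

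## 3. A leave-one-out inequality

A sum of two variables in $\mathcal B(v,b)$ lies in $\mathcal B(2v,2b)$, as does the centered version of one. Expanding the exponential shows that, for $Y\in\mathcal B(v,b)$ and $|t|b\le1/2$,
$$EY^4e^{|tY|}\le Cv^2b^2,\qquad \log Ee^{tY}\le\tfrac12t^2EY^2+2|t|^3v^2b\quad\text{if }EY=0.\tag{4}$$
For centered i.i.d. copies, this gives Bernstein's inequality
$$P\Big(n^{-1/2}\sum_iY_i>x\Big)\le\exp\{-c\min(x^2/v^2,\ x\sqrt n/b)\}.\tag{5}$$

The lemma says that a sum uncorrelated with $Z$ behaves as if it were independent of $Z$, even under a strong tilt of the law of $Z$.

**Lemma 4.** *Let $(g_i,f_i)\in\mathbb R^m\times\mathbb R$ be centered and i.i.d., with $E[f_1g_1]=0$. Put $Z=n^{-1/2}\sum_ig_i$, and let $d\ge m$ and $K\ge1$. Suppose that $\eta^\top g_1\in\mathcal B(C_1,K)$ for unit $\eta$, and that $f_1\in\mathcal B(v,b)$ with $v\le C_1\sqrt d$. Let $\Phi:\mathbb R^m\to\mathbb R$ be concave, with $\|\nabla\Phi\|\le C_1\sqrt d$ and $C_1$-Lipschitz gradient.*

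*There are $c,C>0$, depending only on $C_1$, such that if $Kd+b\le c\sqrt n$, then*
$$E\exp\Big\{\Phi(Z)+n^{-1/2}\sum_if_i\Big\}\le e^{C(v^2+K^2d^2/n)}\,Ee^{\Phi(Z)}.$$

*Proof.* For $0\le t\le1$, let $F(t)=E\exp\{\Phi(Z)+tn^{-1/2}\sum_if_i\}$. Since $\Phi$ lies below an affine function, (4) justifies differentiating under the expectation.

Put $z=Z-g_1/\sqrt n$, and let $E_1$ integrate over $(g_1,f_1)$ only. Write
$$\Phi(Z)-\Phi(z)+\frac{tf_1}{\sqrt n}=\ell-q,\qquad \ell=\frac{\nabla\Phi(z)^\top g_1}{\sqrt n}+\frac{tf_1}{\sqrt n},\qquad 0\le q\le\frac{C_1\|g_1\|^2}{n}.$$
Let $\Xi=\exp\{\Phi(z)+tn^{-1/2}\sum_{i\ge2}f_i\}$. By symmetry,
$$F(t)=E\big[\Xi\,E_1e^{\ell-q}\big],\qquad F'(t)=\sqrt n\,E\big[\Xi\,E_1f_1e^{\ell-q}\big].$$
By Jensen's inequality, $E_1e^{\ell-q}\ge e^{-Cm/n}\ge1/2$.

Set $\delta=(Kd+vb)/n$, so that $K\delta\le1$ when $c$ is small. Applying (4) to each summand of $\ell$ gives $E_1\ell^4e^{4|\ell|}\le C\delta^2$. For a coordinate $\xi$ of $g_1$, splitting at $|\ell|=1$ gives
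$$E_1\xi^4e^{2|\ell|}\le e^2E\xi^4+(E\xi^8)^{1/2}(E_1\ell^4e^{4|\ell|})^{1/2}\le CK^2+CK^3\delta\le CK^2.$$
By Minkowski's inequality, $(E_1q^2e^{2|\ell|})^{1/2}\le CKm/n\le C\delta$.

Now $|e^{\ell-q}-1-\ell|\le(\ell^2+q)e^{|\ell|}$. Also $Ef_1=0$, and orthogonality gives $E_1f_1\ell=tEf_1^2/\sqrt n$. By Cauchy–Schwarz,
$$\sqrt n\,E_1f_1e^{\ell-q}\le2v^2+Cv\delta\sqrt n\le C(v^2+K^2d^2/n).$$
Thus $F'\le C(v^2+K^2d^2/n)F$. Integrate over $[0,1]$. ∎

## 4. Proof of Theorem 1

Replace $g$ by $V^{-1/2}g$ and transform $V_n$ accordingly. This leaves $\Pi$ and $N$ unchanged and alters $c_0,C_0,K,\varepsilon$ only by constant factors. So assume $V=I$, and write $V_n^{-1}=I+H$. For large $n$ we have $p\le m\le d\le\sqrt n$.

Work in the coordinate $h=\sqrt n(\theta-\theta_0)$, and put
$$g_i=g(D_i,\theta_0),\qquad Q(h)=\sqrt n\,\bar g(\theta),\qquad Z=Q(0),\qquad A(h)=Z+Gh.$$
Let $\mathbb B=\{\|h\|\le M\sqrt d\}$, where $M$ is a large constant depending only on $c_0,C_0,\alpha$. Let $P_J$ be the orthogonal projection onto the range of $G_J$, and put $P_J^\perp=I-P_J$.

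Fix $L\ge1$ and define
$$\Omega_0=\{\|Z\|^2\le2d,\quad \|P_{S_0}Z\|^2\le Ls,\quad \|H\|\le L\varepsilon/\sqrt d\}.$$
We have $E\|Z\|^2=m$, $\operatorname{Var}\|Z\|^2\le2m+CK^2m^2/n$ and $E\|P_{S_0}Z\|^2=s$. Together with (A4), these give $\liminf_nP(\Omega_0)\to1$ as $L\to\infty$.

Constants $c,C$ depend only on $c_0,C_0,\alpha,M$. Constants $C_L$ may also depend on $L$ and on the implied constants in the assumptions. We always take $n$ large, given $L$.

For a model $S$, put $S^+=S\setminus S_0$, $S^-=S_0\setminus S$, $k^\pm=|S^\pm|$ and $k=k^++k^-$. The posterior is the normalization of
$$\widetilde\Pi=\sum_Se^{-Q^\top V_n^{-1}Q/2}\,\tilde w_S\,dh_S,\qquad \tilde w_S=n^{(s-|S|)/2}w_S/w_0.$$
By (A5), $\tilde w_S\le C_L\beta_S$ on $\mathbb B$ and $\tilde w_S\le e^{C_0d}\beta_S$ everywhere, where
$$\beta_S=(\omega/\sqrt n)^{k^+}n^{(C_0+1/2)k^-}.$$
On model $S$, condition (2) gives
$$\|h_{S^-}\|^2\ge b_0^2\,k^-\log n.\tag{6}$$

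### Step 1. Expansion of the criterion

Write $Q=A+B+U$, where
$$B(h)=\sqrt n\,\mu(\theta)-Gh+T(\theta)Z,\qquad U(h)=n^{-1/2}\sum_i\{\Delta(D_i,\theta)-T(\theta)g_i\}.$$
The summands of $U$ are centered and uncorrelated with $g_i$. We have the exact identity
$$-\tfrac12Q^\top V_n^{-1}Q=-\tfrac12\|A\|^2+\psi+\zeta+R,\tag{7}$$
where
$$\psi=-\tfrac12A^\top HA-A^\top B,\qquad \zeta=-A^\top U,$$
$$R=-A^\top H(B+U)-\tfrac12(B+U)^\top(I+H)(B+U).$$

Work on $\Omega_0$, with $h,h'\in\mathbb B$. Since $K/\sqrt n\le\varepsilon/d$, (A3) gives
$$\|B(h)-B(h')\|\le C_L\varepsilon d^{-1/2}(1+\|h-h'\|).$$
As $B(0)=0$, it follows that $\|B\|\le C_L\varepsilon$. Also $\|A\|\le C\sqrt d$, $\|HA\|\le C_L\varepsilon$ and $\|H\|\le1/2$. Therefore
$$-C_L(\varepsilon^2+\|U\|^2)\le R\le C_L\varepsilon^2,\qquad |\psi(h)-\psi(h')|\le C_L\varepsilon(1+\|h-h'\|).\tag{8}$$

Define $\tilde\psi(h)=\inf_{h'}\{\psi(h')+C_L\varepsilon\|h-h'\|\}$, with the infimum over rational $h'\in\mathbb B$. This function is $C_L\varepsilon$-Lipschitz on $\mathbb R^p$, and $|\tilde\psi-\psi|\le C_L\varepsilon$ on $\mathbb B$.

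### Step 2. The rough term on Gaussian slices

Let $J\subset S_0$, and let $y\in\mathbb R^p$ vanish on $J$. On the slice $\{h:h_{J^c}=y_{J^c}\}$, define the Gaussian probability measure
$$N_{J,y}(dh)=z_J^{-1}e^{-\|P_JA(h)\|^2/2}\,dh_J,\qquad z_J=(2\pi)^{|J|/2}\det(G_J^\top G_J)^{-1/2}.$$
Then $N=N_{S_0,0}$. With $\xi\sim\mathcal N(0,I_m)$ independent of the data, a draw from $N_{J,y}$ is determined by
$$Gh=P_J(\xi-Z)+P_J^\perp Gy.\tag{9}$$
On $\Omega_0$, Gaussian concentration for Lipschitz functions gives
$$\int e^{t(\tilde\psi-N_{J,y}\tilde\psi)}\,dN_{J,y}\le e^{C_Lt^2\varepsilon^2}\qquad(t\in\mathbb R),\tag{10}$$
where $N_{J,y}\tilde\psi$ denotes the mean of $\tilde\psi$.

The term $\zeta$ is harder, because it need not be continuous and $N_{J,y}$ depends on the same data.

**Lemma 5.** *There is $c_1>0$ such that, uniformly over $|t|\le c_1/\varepsilon$ and deterministic $J,y,u$ with $\|u\|\le M\|G\|\sqrt d$,*
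$$E\Big[1_{\Omega_0}\,e^{-u^\top Z-\|u\|^2/2}\int_{\mathbb B}e^{t\zeta}(1+t^2\|U\|^2)\,dN_{J,y}\Big]\le C_L\exp\Big\{Ct^2\varepsilon^2\|y\|^2+\frac{CK\|u\|^3}{\sqrt n}\Big\}.$$

*Proof.* We first replace the random vector $A$ in $\zeta$ by an integration variable. For $\xi\sim\mathcal N(0,I_m)$,
$$P(\|\xi\|^2\le4d)\ge\tfrac34,\qquad E\big[\xi_1^2\,1\{\|\xi\|^2\le4d\}\big]\ge1-\frac{m+2}{4d}\ge\tfrac14.$$
Use symmetry and $\cosh x\ge1+x^2/2$, and then substitute $x=A+\xi$. On $\Omega_0$, for $h\in\mathbb B$, this gives
$$e^{t\zeta}(1+t^2\|U\|^2)\le8(2\pi)^{-m/2}\int_{\|x\|\le C\sqrt d}e^{-\|x-A\|^2/2-tx^\top U}\,dx.\tag{11}$$

Let $\Upsilon$ be the Huber function, equal to $\|x\|^2/2$ for $\|x\|\le4\sqrt d$ and to $4\sqrt d\,\|x\|-8d$ otherwise. It is convex and at most $\|x\|^2/2$. Its gradient is $1$-Lipschitz with norm at most $4\sqrt d$. In dimension $j\le d$, we have $\Upsilon(x)\ge2\|x\|_1$ outside the ball of radius $4\sqrt d$, so
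$$\int_{\mathbb R^j}e^{-\Upsilon}\le2(2\pi)^{j/2}.\tag{12}$$

Put $\vartheta=1-1/(2s)$. For fixed $h\in\mathbb B$ and $\|x\|\le C\sqrt d$, define
$$\Phi(z)=-u^\top z-\Upsilon\big(\sqrt\vartheta\,P_J(z+Gh)\big)-\Upsilon(x-z-Gh),$$
$$f_i=-tx^\top\{\Delta(D_i,\theta)-T(\theta)g_i\}.$$
Cauchy–Schwarz gives $\|T(\theta)\|\le C(Kr)^\alpha$, and $Kr\le1$ on $\mathbb B$. So for $|t|\le1/\varepsilon$ we have $f_i\in\mathcal B(v,b)$, with
$$v^2=Ct^2d\Big(\frac{K^2\|h\|^2}{n}\Big)^\alpha\le Ct^2\varepsilon^2\Big(1+\frac{\|h\|^2}{s}\Big)\le Cd,\qquad b=C|t|K\sqrt d\le C\sqrt{n/d}.$$
Since $d\to\infty$, Lemma 4 applies. For a constant $C_2$ it yields
$$Ee^{\Phi(Z)-tx^\top U(h)}\le Ce^{\gamma\|h\|^2/s}\,Ee^{\Phi(Z)},\qquad \gamma=C_2t^2\varepsilon^2.\tag{13}$$

On the slice, $Gh=P_JA-P_JZ+P_J^\perp Gy$. Hence $\|h\|^2\le C(\|P_JA\|^2+Ls+\|y\|^2)$ on $\Omega_0$. Choose $c_1\le1$ so that $C\gamma\le1/4$. Then, on $\Omega_0$,
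$$e^{-\|P_JA\|^2/2}\le e^{L+C\gamma\|y\|^2}\,e^{-\gamma\|h\|^2/s}\,e^{-\vartheta\|P_JA\|^2/2}.\tag{14}$$

Insert (11) and (14), replace the two Gaussian exponents by $\Upsilon$, drop $1_{\Omega_0}$, and apply (13). The factors $e^{\pm\gamma\|h\|^2/s}$ cancel. The expectation in the lemma is therefore at most
$$\frac{C_Le^{C\gamma\|y\|^2-\|u\|^2/2}}{z_J(2\pi)^{m/2}}\;E\iint e^{\Phi(Z)}\,dx\,dh_J.$$
Extend both integrals to the whole space. By (12) and $\vartheta^{-|J|/2}\le\sqrt2$, the double integral is at most $6z_J(2\pi)^{m/2}e^{-u^\top Z}$. Finally, (4) gives
$$Ee^{-u^\top Z-\|u\|^2/2}\le e^{CK\|u\|^3/\sqrt n}.\tag{15}$$
This proves the lemma. ∎

### Step 3. The true model

Put $\bar\psi=N\tilde\psi$ and
$$\mathcal Z=z_{S_0}\exp\{\bar\psi-\tfrac12\|P_{S_0}^\perp Z\|^2\}.$$
On model $S_0$ within $\mathbb B$, write $d\widetilde\Pi/\mathcal Z=e^\chi\,dN$. By (7), (8) and (A5), on $\Omega_0$,
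$$-\chi_1-C_L\|U\|^2\le\chi\le\chi_1,\qquad \chi_1=|\tilde\psi-\bar\psi|+|\zeta|+C_L\varepsilon.$$

Take $t=c_1/\varepsilon$. Apply Lemma 5 with $\pm t$ and $y=u=0$, together with (10), Markov's inequality and Cauchy–Schwarz. On $\Omega_0$ this gives
$$\int_{\mathbb B}e^{t\chi_1/2}\,dN=O_P(1),\qquad \int_{\mathbb B}\|U\|^2\,dN=O_P(\varepsilon^2).$$
By convexity,
$$|e^\chi-1|\le e^{\chi_1}-1+C_L\|U\|^2\le(2/t)e^{t\chi_1/2}+C_L\|U\|^2.$$
Hence, on $\Omega_0$,
$$\int_{\mathbb B}|e^\chi-1|\,dN=O_P(\varepsilon).\tag{16}$$
By (9), we also have $N(\mathbb B^c)\le e^{-d}\le1/n$ on $\Omega_0$ when $M$ is large.

### Step 4. The complement of $\mathbb B$

In this step $c$ and $C$ do not depend on $M$. On $\Omega_0$ we have $|\psi(0)|\le L\varepsilon\sqrt d$, so $|\bar\psi|\le C_L\varepsilon\sqrt d=o(d)$. Thus $\mathcal Z\ge e^{-Cd}$.

For fixed $h\ne0$, take $\eta=\mu(\theta)/\|\mu(\theta)\|$. Then
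$$\|Q(h)\|\ge c_0\|h\|+n^{-1/2}\sum_i\eta^\top\{g_i+\Delta(D_i,\theta)\}.$$
The summands are centered and lie in $\mathcal B(C(1+Kr),CK(1+r))$. Applying (5) separately for $Kr\le1$ and $Kr>1$ gives
$$P(\|Q(h)\|<c_0\|h\|/2)\le e^{-cn\min(r^2,K^{-2})}.$$
Consequently
$$Ee^{-\|Q(h)\|^2/4}\le2e^{-c\|h\|^2}+e^{-cn/K^2}.$$

The measure $\sum_S\tilde w_S\,dh_S$ has total mass $n^{s/2}/w_0\le n^{Cd}$, while $n/K^2\ge d\log n/\varepsilon^2$. So the second term integrates to at most $n^{-d}$.

By (6), the integral of the first term over $\mathbb B^c$ is at most
$$2e^{C_0d-cM^2d/2}\sum_S\beta_S\,C^{|S|}\,n^{-cb_0^2k^-/2}\le e^{(C-cM^2/2)d},$$
provided $b_0$ is large. Here we used $\omega\le\sqrt n$, which follows from (3). Choosing $M$ large, we obtain
$$E\big[1_{\Omega_0}\widetilde\Pi(\mathbb B^c)/\mathcal Z\big]\le e^{-d}\le1/n.\tag{17}$$

### Step 5. Wrong models inside $\mathbb B$

Fix $S\ne S_0$ and put $J=S\cap S_0$. For $h$ in model $S$, let $y$ be $h$ with its $J$-coordinates set to zero. Thus $y$ is supported on $S^+\cup S^-$, and only $y_{S^+}$ varies. Put $u=P_J^\perp Gy$. Then $c\|y\|\le\|u\|\le C\|y\|$, and
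$$\|A\|^2=\|P_JA\|^2+\|P_{S_0}^\perp Z\|^2+\|(P_{S_0}-P_J)Z\|^2+2u^\top Z+\|u\|^2.$$

Couple $N_{J,y}$ and $N$ by using the same $\xi$ in (9). Since $\sqrt{k^-}\le\|y\|$ by (6), on $\Omega_0$ we get
$$N_{J,y}\tilde\psi-\bar\psi\le C_L\varepsilon\big(\|(P_{S_0}-P_J)Z\|+\|y\|\big)\le C_L+\tfrac12\|(P_{S_0}-P_J)Z\|^2+\varepsilon^2\|y\|^2.$$
The Schur complement formula gives $z_J/z_{S_0}\le C^{k^-}$.

Let $\mathcal M_S$ be the $\widetilde\Pi$-mass of model $S$ in $\mathbb B$, divided by $\mathcal Z$. By (7), (8), (10) and Cauchy–Schwarz, on $\Omega_0$,
$$\mathcal M_S\le C_LC^{k^-}\beta_S\int_{y\in\mathbb B}\mathcal I(y)\,dy_{S^+},\tag{18}$$
where
$$\mathcal I(y)=e^{-u^\top Z-\|u\|^2/2+\varepsilon^2\|y\|^2}\Big(1+\int_{\mathbb B}e^{2\zeta}\,dN_{J,y}\Big).$$

Next we separate the omitted signal from the added coordinates. Put $F=\{1,\dots,p\}\setminus S^-$, and decompose $u$ orthogonally:
$$u=u'+u'',\qquad u'=(P_F-P_J)Gy,\qquad u''=P_F^\perp Gy.$$
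The vector $u'$ lies in a subspace of dimension at most $k$ determined by $S$. The vector $u''$ lies in a subspace of dimension $k^-$ determined by $S^-$ alone. By (A1) and (6),
$$\|u''\|^2\ge c\,b_0^2\,k^-\log n.\tag{19}$$

Let $\Lambda=C_3(L+\log p)$, with $C_3\ge1$ a large constant. Let $\Omega\subset\Omega_0$ be the event on which, for all $S$, the projections of $Z$ onto these two subspaces have squared norms at most $k\Lambda$ and $k^-\Lambda$, respectively.

For each $j\ge1$, at most $2p^j$ of these constraints have bound $j\Lambda$. Moreover $p\Lambda=o(n/K^2)$. A $1/2$-net and (5) therefore give
$$P(\Omega_0\setminus\Omega)\le\sum_{j\ge1}2(5p)^je^{-cj\Lambda}\le4e^{-L}.$$

For large $n$ we have $\Lambda\le C_3\log n$. So for large $b_0$, (19) gives $\|u''\|^2\ge16k^-\Lambda$. On $\Omega$, it follows that
$$-u''^\top Z-\|u''\|^2/2\le-\|u''\|^2/4.$$
We now distinguish two cases.

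*Case $\|u'\|^2>16k\Lambda$.* The same inequality then holds for $u'$. Lemma 5, with $t=2$ and the zero vector in place of $u$, gives
$$E[1_\Omega\mathcal I(y)]\le C_Le^{-\|u\|^2/4+C\varepsilon^2\|y\|^2}\le C_Le^{-\|u\|^2/8}.$$

*Case $\|u'\|^2\le16k\Lambda$.* Apply Lemma 5 with $t=2$, and (15), to the vector $u'$. Since $K\|u'\|/\sqrt n\le C\varepsilon/\sqrt d$,
$$E[1_\Omega\mathcal I(y)]\le C_L\exp\{-\|u''\|^2/8+Ck\Lambda(\varepsilon^2+\varepsilon/\sqrt d)\}.$$
Because $p\le d$, we have $C\Lambda(\varepsilon^2+\varepsilon/\sqrt d)=a_0\varepsilon^2\log p+o(1)$, where $a_0=CC_3$ does not depend on $L$.

In both cases,
$$E[1_\Omega\mathcal I(y)]\le C_L\,(Cp^{a_0\varepsilon^2})^k\exp\Big\{-\frac{\|u''\|^2}{16}-\frac{\|u\|^2}{16\Lambda}\Big\}.$$
The integral of $e^{-\|u\|^2/(16\Lambda)}$ over $y_{S^+}$ is at most $(C\Lambda)^{k^+/2}$. By (18) and (19), for large $b_0$,
$$E[1_\Omega\mathcal M_S]\le C_L\,(C_L\lambda/p)^{k^+}n^{-2k^-}.$$
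Summing over models gives
$$\sum_{S\ne S_0}E[1_\Omega\mathcal M_S]\le C_L\big\{(1+C_L\lambda/p)^p(1+n^{-2})^s-1\big\}=O(\lambda+n^{-1}).\tag{20}$$

### Conclusion

By (16), (17) and (20), on $\Omega$ the measure $\widetilde\Pi/\mathcal Z$ differs from $N$ by $O_P(\varepsilon+\lambda)$ in total variation. It gives mass $O_P(\lambda+n^{-1})$ to wrong models. Its total mass tends to one, so both bounds survive normalization. Since $\liminf_nP(\Omega)\to1$ as $L\to\infty$, Theorem 1 follows. ∎

## 5. Proof of Proposition 2

Below, $\eta$ and $\eta'$ are unit vectors.

**(i)** Given $X$, the indicators at $\theta$ and $\theta'$ differ with probability at most $C|X^\top(\theta-\theta')|$. Hence
$$E|\eta^\top\{g(D,\theta)-g(D,\theta_0)\}|^k\le CE|\eta^\top X|^k|X^\top(\theta-\theta_0)|\le k!\,C^kr.$$
Together with $|\eta^\top g|\le|\eta^\top X|$, this gives (A2).

Both $|\eta^\top\{T(\theta)-T(\theta')\}\eta'|$ and $|\eta^\top\{\nabla\mu(\theta)-\nabla\mu(\theta')\}\eta'|$ are at most
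$$CE|\eta^\top X|\,|\eta'^\top X|\,|X^\top(\theta-\theta')|\le C\|\theta-\theta'\|.$$
This gives (A3).

The matrices $V$ and $G$ are comparable to $EXX^\top$. The function $r\mapsto\eta^\top\mu(\theta_0+r\eta)$ is nondecreasing and at least $cr-Cr^2$. Since $\Theta$ is bounded, (A1) follows.

The sub-Gaussian covariance bound [17, Section 4.7] gives $\|V_n-V\|=O_P(\sqrt{p/n})$. This implies (A4), because $\varepsilon\ge d/\sqrt n$.

For bounded coordinates, use $|\eta^\top X|\le C\sqrt p$ on all but two factors in each expectation. This gives (A2) and (A3) with $K=C\sqrt p$. A second-moment bound in Frobenius norm gives $\|V_n-V\|=O_P(p/\sqrt n)$, which now suffices for (A4).

**(ii)** The vector $g(D,\theta_0)$ is sub-exponential, and
$$|\eta^\top\{g(D,\theta)-g(D,\theta')\}|\le C\sum_l|\eta^\top W_l|\,|X_l^\top(\theta-\theta')|.\tag{21}$$
The right side has $\psi_1$ norm at most $C\|\theta-\theta'\|$. This gives (A2) and, by Cauchy–Schwarz, the condition on $T$. The condition on $\nabla\mu$ follows from the boundedness of $\varphi''$ and Hölder's inequality.

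For (A4) we use a theorem of Tikhomirov [18]. Let $\xi_i\in\mathbb R^m$ be i.i.d., centered and isotropic, with bounded eighth moments of unit linear forms, and let $n\ge2m$. Then, with probability at least $1-1/m$,
$$\Big\|n^{-1}\sum_i\xi_i\xi_i^\top-I\Big\|\le C\Big(\max_i\|\xi_i\|^2/n+\sqrt{m/n}\Big).$$

Let $\Gamma(\theta)$ have rows $g(D_i,\theta)^\top/\sqrt n$. We have $\max_i\|g(D_i,\theta_0)\|^2=O_P(m\log^2n)$ and $m\le\sqrt n$. Therefore
$$\|\Gamma(\theta_0)^\top\Gamma(\theta_0)-V\|=O_P(\sqrt{d/n}).\tag{22}$$
Along subsequences with bounded $m$, use Chebyshev's inequality instead.

It remains to show that $\|\Gamma(\tilde\theta)-\Gamma(\theta_0)\|=O_P(\sqrt{d/n})$. By (21) and Cauchy–Schwarz, it suffices to prove
$$\sup_\eta\frac1n\sum_i(\eta^\top W_i)^4=O_P(1)$$
for i.i.d. sub-Gaussian vectors of dimension at most $d\le\sqrt n$.

Fix $\eta$ and put $x_i=\eta^\top W_i$. For large $C'$, we have $P(\max_ix_i^2>C'd)\le e^{-2d}$. For small $c$, the inequality $e^y\le1+ye^y$ gives
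$$E\exp\big(cx_1^4\,1\{x_1^2\le C'd\}/d\big)\le e^{C/d}.$$
Since $n/d\ge d$, Chernoff's bound gives $P(\sum_ix_i^4>C''n)\le2e^{-2d}$. A $1/2$-net of size at most $5^d$, applied to the seminorm $\eta\mapsto(\sum_ix_i^4)^{1/4}$, completes the argument.

**(iii)** Here $\Delta=0$ and $T=0$. On the given set of matrices, inversion is bi-Lipschitz in Frobenius norm and has Lipschitz derivative. This gives (A1)–(A3). The centered sample covariance does not depend on $\theta$. So (A4) follows from (22) and $\|\bar g(\theta_0)\|^2=O_P(m/n)$. ∎

## 6. Proof of Theorem 3

The upper bounds in (a) and (b) follow from Theorem 1 and Proposition 2 along subsequences where the stated rate tends to zero. They are trivial along subsequences where it is bounded below.

For the lower bounds, note that $V=I$, and use $Q$, $Z$ and $A$ from Section 4. Draw $h,h'$ independently from $N$, given the data, and put
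$$\mathcal D=\{\|Q(h)\|^2-\|A(h)\|^2\}-\{\|Q(h')\|^2-\|A(h')\|^2\}.$$
Let $q$ be the density, with respect to $N$, of the part of $\Pi$ on model $S_0$. The prior is flat there. So wherever $q>0$, the function $-2\log q$ equals $\|Q\|^2-\|A\|^2$ up to an additive constant.

Suppose $\|\Pi-N\|_{TV}\le\delta\le1/16$. Then $\int|q-1|\,dN\le2\delta$, so $N(|\log q|>16\delta)\le1/4$. Hence
$$P(\|\Pi-N\|_{TV}\le\delta)\le2P(|\mathcal D|\le64\delta).$$
It therefore suffices to show that $r_n/|\mathcal D|=O_P(1)$, with $r_n=(p^2s/n)^{1/4}$ in (a) and $r_n=p/\sqrt n$ in (b).

**(a)** Here $G=\sqrt{2/\pi}\,I$, so $N$ depends only on $(X_{i,S_0},e_i)_{i\le n}$. Condition on these variables and on $h,h'$. The vectors $X_{i,S_0^c}$ remain independent standard Gaussians.

Let $\hat\varrho$ be the fraction of observations whose residual signs at $h$ and $h'$ differ. The vectors
$$Q_{S_0^c}(h)-Q_{S_0^c}(h')\qquad\text{and}\qquad Q_{S_0^c}(h)+Q_{S_0^c}(h')$$
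involve disjoint sets of observations. They are therefore independent centered Gaussians, with covariances $4\hat\varrho I$ and $4(1-\hat\varrho)I$.

The terms $A_{S_0^c}=Z_{S_0^c}$ cancel from $\mathcal D$. Thus, conditionally,
$$\mathcal D\overset{\rm law}{=}\text{constant}+4\sqrt{\hat\varrho(1-\hat\varrho)}\;\xi^\top\xi',$$
where $\xi,\xi'\sim\mathcal N(0,I_{p-s})$ are independent.

For a fresh observation, the probability $\varrho$ of different signs is $1/\pi$ times the angle between $(h/\sqrt n,-1)$ and $(h'/\sqrt n,-1)$. Since $\|h\|+\|h'\|=O_P(\sqrt s)$ and $s=o(n)$,
$$\varrho\asymp_P\|h-h'\|/\sqrt n\asymp_P\sqrt{s/n}.$$

Symmetric differences of two halfspaces in $\mathbb R^{s+1}$ form a class of VC dimension $O(s)$. The relative Vapnik–Chervonenkis inequalities [19, Theorem 5.1] give, uniformly over this class,
$$|\sqrt{\hat\varrho}-\sqrt\varrho|=O_P\big(\sqrt{s\log(en/s)/n}\big)=o_P\big((s/n)^{1/4}\big).$$
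So $\hat\varrho\asymp_P\sqrt{s/n}$.

Condition also on $\xi'$. Then $\mathcal D$ is Gaussian with standard deviation $\asymp_P\sqrt p\,(s/n)^{1/4}=r_n$. A Gaussian density is bounded by the reciprocal of its standard deviation, so $r_n/|\mathcal D|=O_P(1)$.

**(b)** Here $G=I$, $h$ is a scalar, and $Z=-n^{-1/2}\sum_iW_ie_i$. Put $\kappa=n^{-1}\sum_iW_iW_{i1}-\iota$. Then
$$Q(h)=Z+h(\iota+\kappa-Z/\sqrt n),\qquad A(h)=Z+h\iota.$$

We have $\|\kappa\|=O_P(\sqrt{p/n})$. Given the $W_i$, the vector $Z$ is centered Gaussian with covariance $I+o_P(1)$ in operator norm. Hence $Z^\top\kappa=O_P(\sqrt{p/n})$ and $\|Z\|^2/p\to1$ in probability. Since $h,h'=O_P(1)$, expanding the squares gives
$$\mathcal D=-2(h-h')\,\frac{p}{\sqrt n}\,(1+o_P(1))+O_P(\sqrt{p/n}).$$
As $h-h'\sim\mathcal N(0,2)$ and $p\to\infty$, the claim follows.

**(c)** Suppose $p^2\log p/n\to0$. Apply Theorem 1 with $\varepsilon\asymp p/\sqrt n$ and $\omega=O(1)$. Then $p^{a_0\varepsilon^2}\to1$, so (3) holds and selection is consistent.

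For the converse, the posterior is a product measure. With $y_j=\sqrt n\,\bar D_j$, the posterior odds of including coordinate $j$ are
$$O_j=(n+1)^{-1/2}\exp\Big\{\frac{n\,y_j^2}{2(n+1)}\Big\}.\tag{23}$$
For $j\notin S_0$, the variables $e^{y_j^2/2}1\{y_j^2\le\log p\}$ are independent, are at most $\sqrt p$, and have mean $\sqrt{2\log p/\pi}$. By Chebyshev's inequality, with probability tending to one,
$$\sum_{j\notin S_0}O_j\ge c\,p\sqrt{\log p/n}.$$
Necessity follows because $\Pi(\operatorname{supp}\theta=S_0)\le(1+\sum_{j\notin S_0}O_j)^{-1}$.

Finally, if $j\in S_0$ and $n\theta_{0j}^2\le\frac12\log n$, then $O_j\le n^{-1/4+o_P(1)}\to0$. So the posterior omits coordinate $j$. ∎

**Finite variance is not enough.** In (c), let the coordinates of $D-\theta_0$ instead be independent, equal to $\pm\sqrt{2n\log n}$ with probability $1/(4n\log n)$ each, and zero otherwise. Then $V=I$ still holds. Each null coordinate has $y_j^2=2\log n$ with probability at least $c/\log n$, and in that case $O_j\asymp\sqrt n$ by (23). Selection therefore fails as soon as $p/\log n\to\infty$. Some tail condition on $g(D,\theta_0)$ is thus needed for any polynomial growth of $p$.
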